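\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\SHIQ}{\mathcal{SHIQ}}
\newcommand{\ALE}{\mathcal{ALE}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\Rb}{\mathcal{R}}
\newcommand{\Tb}{\mathcal{T}}
\newcommand{\Fb}{\mathcal{F}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\subs}{\sqsubseteq}
\newcommand{\substar}{\sqsubseteq^{*}}
\newcommand{\conp}{\textnormal{\textsc{coNP}}}
\newcommand{\np}{\textnormal{\textsc{NP}}}
\newcommand{\twoexp}{\textnormal{\textsc{2ExpTime}}}

\title{Data complexity of conjunctive queries over $\SHIQ$ knowledge bases:
a proof by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

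\begin{abstract}
Ortiz, Calvanese, Eiter and Franconi~\cite{source} stated that conjunctive
query entailment is $\conp$-complete in data complexity for every description
logic between $\ALE$ and $\SHIQ$. When the query may contain transitive roles,
the standard proof is the one by query rewriting in~\cite{GHLS}. We give a
short, self-contained proof that covers this case. It rests on one observation:
if two interpretations are glued at an element that satisfies the same small
conjunctive queries in both, then no new small query becomes true, even after
the transitive roles are closed. Given this, plain type elimination decides
entailment. The same argument yields the optimal $\twoexp$ bound for combined
complexity.
\end{abstract}

\section{Introduction}

When a description logic (DL) knowledge base is used to query a large body of
data, the terminology and the query are small, and the relevant cost is the
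\emph{data complexity}, which is measured in the A-Box alone. For conjunctive
queries this problem is $\conp$-hard already in weak
DLs~\cite{schaerf,CDLLR}. Matching upper bounds were found for
$\mathcal{ALCNR}$ in~\cite{carin}, and for atomic queries in $\SHIQ$
in~\cite{HMS}. The report~\cite{source} states the $\conp$ bound for all
conjunctive queries in $\SHIQ$. It uses a tableau calculus whose blocking
condition compares whole subtrees. The refereed versions of that
work~\cite{OCE06,OCE08} claim the bound only for queries without transitive
roles.

The general case was proved by Glimm, Horrocks, Lutz and Sattler~\cite{GHLS}.
They unravel models into forests, rewrite the query in several stages into
tree-shaped and ground queries, and reduce to consistency in $\SHIQ$ with role
conjunction, for which they develop a further decision procedure. The automata
construction of~\cite{CEO07} also handles transitive roles, but, as noted
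in~\cite{GHLS}, it does not give the bound on data complexity. The proofs by
knots in~\cite{OSE08,knots} treat $\mathcal{SH}$ and $\mathcal{ALCHI}$, and
Pratt-Hartmann~\cite{PH} treats the guarded two-variable fragment with
counting, which has no transitivity.

We prove the theorem of~\cite{source} in full: queries may use arbitrary roles
and constants, and need not be connected. We also allow unions of queries and
binary coding of numbers. The \emph{type} of an element is the set of all
conjunctive queries with boundedly many variables that hold at it. Gluing two
interpretations at a single element of equal type changes no type
(Lemma~\ref{lem:glue}), because the part of a match that lies on one side can
be moved to the other. A countermodel can therefore be assembled from finite
pieces, and all that remains is to make the numbers of neighbours add up at the
gluing points. We never examine the shape of the query, and we need no blocking,
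no elimination of transitivity and no separate satisfiability procedure. The
only outside result used is the $\np$-hardness of 3SAT.

The ingredients have precedents. Our types are a variant of the positive
$n$-types of Gogacz and Marcinkowski~\cite{GM}, who use them to construct finite
models. Recording rooted parts of forbidden structures in order to make
amalgamation safe is a known device in the theory of universal
structures~\cite{HN}, and the query factorisation of~\cite{GGIM} serves a similar
purpose for DLs. The elimination procedure goes back to Pratt~\cite{pratt}. The
closest DL algorithms assemble countermodels from knots marked with
subqueries~\cite{knots}. Precomputing what can be attached to an individual and
then guessing the A-Box part is also the plan of~\cite{bednarczyk}. What we add
is the combination in which types are taken in the whole interpretation, not in
a subtree, so that one gluing lemma deals with the query, the universal
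restrictions and transitivity together. The complexity bounds themselves are
known from~\cite{GHLS}.

\section{Preliminaries}

\subsection{$\SHIQ$ Knowledge Bases}

\begin{definition}[Knowledge base]
A \emph{role} is a role name $P$ or its inverse $P^-$. We put $\Inv(P)=P^-$ and
$\Inv(P^-)=P$. Some role names are declared \emph{transitive}, and then so are
their inverses. A \emph{role hierarchy} $\Rb$ is a finite set of inclusions
$R\subs R'$ between roles, and $\substar$ is the reflexive and transitive
closure of $\Rb\cup\{\Inv(R)\subs\Inv(R')\mid R\subs R'\in\Rb\}$. A role $S$ is
\emph{simple} if there is no transitive $T$ with $T\substar S$.

\emph{Concepts} are built from concept names by $\neg C$, $C\sqcap D$,
$C\sqcup D$, $\forall R.C$, $\exists R.C$, ${\geq}m\,S.C$ and ${\leq}m\,S.C$,
where $R$ is a role, $S$ is a simple role and $m\geq0$. A \emph{knowledge base}
$K=\langle\Ab,\Rb,\Tb\rangle$ consists of a finite set $\Ab$ of assertions
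$C(a)$, $R(a,b)$ and $a\not\approx b$ (the A-Box), a role hierarchy $\Rb$, and a
finite set $\Tb$ of concept inclusions $C\subs D$ (the T-Box).
\end{definition}

Interpretations $\I=(\Delta^\I,\cdot^\I)$ and models are as usual. In particular,
transitive roles denote transitive relations, and distinct individual names may
denote the same element. For nonempty $Z\subseteq\Delta^\I$, the
\emph{restriction} $\I|_Z$ has domain $Z$, and interprets each concept name $A$
as $A^\I\cap Z$ and each role $R$ as $R^\I\cap Z^2$. The sublogic $\ALE$ has only
non-transitive role names and no role inclusions. Its concepts are built from
concept names and their negations by $\sqcap$, $\forall$ and $\exists$.

\subsection{Conjunctive Queries over Knowledge Bases}

\begin{definition}[Query entailment]
A \emph{conjunctive query} is an existentially closed conjunction of atoms
$A(u)$ and $R(u,v)$, where $A$ is a concept name, $R$ is any role, and $u,v$ are
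variables or individual names (constants). For a finite disjunction $Q$ of
conjunctive queries, $K\models Q$ means that $Q$ is true in all models of $K$. A
model of $K$ in which $Q$ is false is a \emph{countermodel}.
\end{definition}

For data complexity we fix $\Rb$, $\Tb$, $Q$ and, as in~\cite{source}, the finite
set of concepts and roles that assertions may use. The input is $\Ab$. We also
let the input say which individuals fill the constant positions of $Q$. This
covers the problem of recognising an answer tuple.

We first put the problem into a normal form. A \emph{literal} is a formula
$A(u)$, $\neg A(u)$ or $R(u,v)$, where $A$ is a concept name, $R$ is a role and
$u,v$ are variables.

\begin{definition}[Constraint system]
A \emph{constraint system} $\langle\Ab',\Rb,\Fb,\Cb\rangle$ over a finite set
$\Sigma$ of concept and role names consists of
\begin{itemize}
\item a nonempty A-Box $\Ab'$ whose concepts are names, and a role hierarchy
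$\Rb$;
\item a finite set $\Fb$ of \emph{forbidden sentences}, which are existentially
closed conjunctions of literals;
\item a finite set $\Cb$ of \emph{counting axioms} $\alpha$ of the form
$L_\alpha\subs{\bowtie_\alpha}\,m_\alpha\,R_\alpha.B_\alpha$. Here $L_\alpha$ is
a concept name or its negation, $B_\alpha$ is a concept name, $\bowtie_\alpha$ is
$\geq$ or $\leq$, and $R_\alpha$ is simple if $\bowtie_\alpha$ is $\leq$.
\end{itemize}
A \emph{solution} is an interpretation that satisfies $\Ab'$, $\Rb$ and $\Cb$,
and in which all forbidden sentences are false.
\end{definition}

\begin{lemma}\label{lem:nf}
From $K$ and $Q$ one can compute in polynomial time a constraint system that has
a solution iff $K\not\models Q$. In the setting of data complexity, only $\Ab'$
depends on the input.
\end{lemma}

\begin{proof}
For each occurrence of a constant $a$ in $Q$, take a fresh concept name $N$ and a
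fresh quantified variable $z$. Replace the occurrence by $z$, add $N(z)$ to its
disjunct, and add $N(a)$ to $\Ab$. An old countermodel becomes a new one by
putting $N^\I=\{a^\I\}$, and a new countermodel is also an old one. To make $\Ab$
nonempty, add one more assertion $N(a)$ with $N$ and $a$ fresh.

Express all concepts with $\neg$, $\sqcap$ and ${\geq}m\,R.C$ for $m\geq1$,
reading $\exists R.C$ as ${\geq}1\,R.C$. Then $R$ is simple whenever $m>1$. Let
$E$ range over the subconcepts of $\Tb$ and of the concepts that assertions may
use. Let $A_E$ be $E$ itself if $E$ is a name, and a fresh name otherwise.
Replace each assertion $C(a)$ by $A_C(a)$ to obtain $\Ab'$. Replace each
$C\subs D$ in $\Tb$ by $A_C\subs A_D$, and add the axioms
\[
\begin{array}{l@{\qquad}l}
A_E\equiv\neg A_C & \text{if } E=\neg C,\\
A_E\equiv A_C\sqcap A_D & \text{if } E=C\sqcap D,\\
A_E\subs{\geq}m\,R.A_C,\quad \neg A_E\subs{\leq}(m-1)\,R.A_C
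  & \text{if } E={\geq}m\,R.C.
\end{array}
\]
By induction on $E$, the added axioms hold in $\I$ iff $A_E^\I=E^\I$ for all $E$.
So the existence of a countermodel is unaffected.

Each Boolean axiom is equivalent to at most three clauses, and a clause is the
negation of a forbidden sentence in one variable. For $m=1$, the at-most axiom is
the negation of $\exists y\,z\,(\neg A_E(y)\wedge R(y,z)\wedge A_C(z))$. Let
$\Fb$ consist of these sentences and the disjuncts of $Q$, and let $\Cb$ consist
of the remaining axioms.\qed
\end{proof}

From now on $\langle\Ab',\Rb,\Fb,\Cb\rangle$ is this system, and interpretations
are over its signature $\Sigma$. They need to interpret individual names only
when they are said to satisfy $\Ab'$.

\section{An Entailment Algorithm for $\SHIQ$}

\subsection{Types and Pieces}

Let $n\geq1$ be the largest number of variables in a forbidden sentence.

\begin{definition}[Type]
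A \emph{pattern} is a formula $\exists y_1\ldots y_n\,\varphi$, where $\varphi$
is the conjunction of a set of literals over $\Sigma$ with variables among
$x,y_1,\ldots,y_n$. The \emph{type} $\tp_\I(d)$ of $d\in\Delta^\I$ is the set of
patterns that are true in $\I$ for $x=d$.
\end{definition}

The number $p$ of patterns is at most $2^{2|\Sigma|(n+1)^2}$. We regard each
forbidden sentence as a pattern in which $x$ does not occur.

\begin{definition}[Piece]
An interpretation is \emph{admissible} if it satisfies $\Rb$ and makes all
forbidden sentences false. A \emph{piece} is a pair $(\I,X)$, where $\I$ is
admissible and $X$ is a finite nonempty subset of $\Delta^\I$, called the
\emph{core}.
\end{definition}

Transitivity and admissibility are expressed by universal first-order sentences.
Hence they pass to restrictions, and to the union of a sequence of
interpretations each of which is a restriction of the next.

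Only core elements will end up in the solution that we build. The other elements
of a piece serve to witness types. Accordingly, we count neighbours inside a
given set: for $\alpha\in\Cb$, let
\[
\#_\alpha^\I(d,X)=|\{e\in X\mid (d,e)\in R_\alpha^\I,\ e\in B_\alpha^\I\}|.
\]

\begin{definition}[State]
A \emph{state} is a pair $(t,\nu)$, where $t$ is a set of patterns and
$\nu(\alpha)\in\{0,\ldots,m_\alpha+1\}$ for each $\alpha\in\Cb$. The \emph{state
of $d\in X$ in a piece $(\I,X)$} is given by $t=\tp_\I(d)$ and
$\nu(\alpha)=\min(\#_\alpha^\I(d,X),\,m_\alpha+1)$.
\end{definition}

A state records which neighbours an element already has. The missing ones will
come from a second piece. Let $w=1+\sum_{\alpha\in\Cb}m_\alpha$.

\begin{definition}[Completion]
A piece $(\J,Y)$ \emph{completes} the state $(t,\nu)$ \emph{at} $c\in Y$ if
$|Y|\leq w$, $\tp_\J(c)=t$, and for every $\alpha\in\Cb$ with $c\in L_\alpha^\J$,
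\begin{equation}\label{eq:complete}
\nu(\alpha)+\#_\alpha^\J(c,Y\setminus\{c\})\ \bowtie_\alpha\ m_\alpha .
\end{equation}
\end{definition}

If $(t,\nu)$ is the state of $d$ in $(\I,X)$, we may replace $\nu(\alpha)$
in~\eqref{eq:complete} by the exact count $\#_\alpha^\I(d,X)$. Indeed, the two
numbers differ only when both exceed $m_\alpha$.

\subsection{The Elimination Algorithm}

\begin{definition}[Good state]
A set $\St$ of states \emph{supports} a state if some piece $(\J,Y)$ completes
that state at some $c$, and the states in $(\J,Y)$ of all elements of
$Y\setminus\{c\}$ belong to $\St$. Start from the finite set of all states and,
as long as possible, delete a state that the current set does not support. The
states that remain are \emph{good}.
\end{definition}

The set of good states supports each of its members. It also contains every set
$\St$ that supports each of its own members: support is monotone in the
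supporting set, so no member of $\St$ can be the first one of $\St$ to be deleted.

\begin{definition}[Certificate]
A \emph{certificate} is a piece $(\I,X)$ such that $\I$ satisfies $\Ab'$,
$X=\{a^\I\mid a\text{ occurs in }\Ab'\}$, and every element of $X$ has a good
state.
\end{definition}

The algorithm computes the good states, and reports $K\not\models Q$ iff there is
a certificate. We prove it correct in Section~\ref{sec:answer}. In
Section~\ref{sec:complexity} we show that both steps need to inspect only small
pieces.

\subsection{Gluing Interpretations}

\begin{lemma}\label{lem:glue}
Let $\I$ and $\J$ be admissible, with $\Delta^\I\cap\Delta^\J=\{c\}$ and
$\tp_\I(c)=\tp_\J(c)$. There is an admissible interpretation $\Gl$ with domain
$\Delta^\I\cup\Delta^\J$ such that
\begin{enumerate}[(a)]
\item $\I$ and $\J$ are restrictions of $\Gl$;
\item $S^\Gl=S^\I\cup S^\J$ for every simple role $S$;
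\item every element of $\I$ or $\J$ keeps its type in $\Gl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\Delta^\I$ and $\Delta^\J$ the \emph{sides}, and call a pair
\emph{crossing} if no side contains both of its elements. Write
$R^\cup=R^\I\cup R^\J$. For concept names $A$ and roles $R$, let
$A^\Gl=A^\I\cup A^\J$ and
\[
R^\Gl=R^\cup\cup\{(d,e)\text{ crossing}\mid (d,c),(c,e)\in T^\cup
\text{ for a transitive }T\substar R\}.
\]
This definition respects inverses and $\Rb$, and it gives (b). Since $c$ has the
same type on both sides, $\I$ and $\J$ agree on all atoms $A(c)$ and $R(c,c)$.
This gives (a).

\smallskip\noindent\emph{Transitivity.}
Let $R$ be transitive. We claim that $R^\Gl$ is the transitive closure of
$R^\cup$. It is contained in this closure, because $T\substar R$ implies
$T^\cup\subseteq R^\cup$. Conversely, take a shortest nonempty $R^\cup$-path from
$d$ to $e$. No two consecutive steps lie in one side, since they could be merged.
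So every inner vertex is $c$. There is at most one inner vertex, because a step
$(c,c)$ lies in both sides. Thus the path is a single step, or it is $d,c,e$ with
$(d,e)$ crossing. In both cases $(d,e)\in R^\Gl$.

\smallskip\noindent\emph{Types.}
By symmetry it suffices to consider $d\in\Delta^\I$. By (a),
$\tp_\I(d)\subseteq\tp_\Gl(d)$. For the converse, let
$\exists y_1\ldots y_n\,\varphi$ be a pattern, and let $h$ be an assignment of
$x,y_1,\ldots,y_n$ that satisfies $\varphi$ in $\Gl$ and has $h(x)=d$. Let
$e_1,\ldots,e_k$ be the distinct values of $h$ outside $\Delta^\I$, so that
$k\leq n$. The literals that are true of $(c,e_1,\ldots,e_k)$ in $\J$ form a
pattern in $\tp_\J(c)=\tp_\I(c)$. Hence there are $e'_1,\ldots,e'_k\in\Delta^\I$
such that all these literals are true of $(c,e'_1,\ldots,e'_k)$ in $\I$.

Change $h$ by replacing each value $e_i$ with $e'_i$. We check that every literal
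of $\varphi$ is now true in $\I$. If $h$ sent its variables into $\Delta^\I$,
nothing has changed. If $h$ sent them into $\Delta^\J$, the literal holds by the
choice of the $e'_i$. Otherwise it is a role atom sent to a crossing pair.
Passing to the inverse role if necessary, this pair is $(f,e_i)\in R^\Gl$ with
$f\in\Delta^\I$. Then $(f,c)\in T^\I$ and $(c,e_i)\in T^\J$ for a transitive
$T\substar R$. So $(c,e'_i)\in T^\I$, and therefore
$(f,e'_i)\in T^\I\subseteq R^\I$. This proves (c).

Finally, a forbidden sentence true in $\Gl$ would belong to
$\tp_\Gl(c)=\tp_\I(c)$, and so would be true in $\I$. Hence $\Gl$ is
admissible.\qed
\end{proof}

\section{Answering Conjunctive Queries}\label{sec:answer}

We show that a certificate can be read off any solution, and that a solution can
be grown from any certificate.

\begin{proposition}\label{prop:complete}
If the constraint system has a solution, then there is a certificate.
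\end{proposition}

\begin{proof}
Let $\I$ be a solution. Let $\St$ consist of the states of all core elements in
all pieces $(\I,X)$, where $X$ ranges over the finite nonempty subsets of
$\Delta^\I$. We show that $\St$ supports each of its members. Then these states
are good, and $\I$ with its named elements as core is a certificate.

Consider the state of $d$ in $(\I,X)$. For each at-least axiom $\alpha$ with
$d\in L_\alpha^\I$, choose $m_\alpha$ distinct $R_\alpha$-successors of $d$ in
$B_\alpha^\I$. Let $W$ be the set of all chosen elements, and let
$Y=\{d\}\cup(W\setminus X)$. Then $|Y|\leq w$, and for every $\alpha\in\Cb$ with
$d\in L_\alpha^\I$,
\[
\#_\alpha^\I(d,X)+\#_\alpha^\I(d,Y\setminus\{d\})
=\#_\alpha^\I(d,X\cup W)\ \bowtie_\alpha\ m_\alpha .
\]
For at-least axioms the comparison holds by the choice of $W$, and for at-most
axioms because $\I$ satisfies them. So $(\I,Y)$ completes the state at $d$, and
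the states in $(\I,Y)$ belong to $\St$ by definition.\qed
\end{proof}

\begin{proposition}\label{prop:sound}
If there is a certificate, then the constraint system has a solution.
\end{proposition}

\begin{proof}
Let $(\I_0,X_0)$ be a certificate. We choose further pieces $(\I_i,X_i)$ and glue
them on one at a time, obtaining admissible interpretations
$\Gl_0=\I_0,\Gl_1,\Gl_2,\ldots$ The elements of $X_0$ are \emph{born} in piece
$0$ and are put in a queue. Throughout, each element that has been born has a
good state in its piece of birth, and it has the same type there as in the
current $\Gl_i$.

In step $i\geq1$, stop if the queue is empty. Otherwise remove its first element
$d$, and let $(t,\nu)$ be the state of $d$ in its piece of birth. Since this
state is good, some piece $(\I_i,X_i)$ completes it at an element $c$ and gives
good states to all of $X_i\setminus\{c\}$. Rename the elements of $\I_i$ so that
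$c=d$ and all others are new. The element $d$ has type $t$ in both $\Gl_{i-1}$
and $\I_i$, so Lemma~\ref{lem:glue} glues these into $\Gl_i$ and preserves all
types. The elements of $X_i\setminus\{d\}$ are born in piece $i$ and join the end
of the queue.

Let $\Gl$ be the union of the $\Gl_i$, and let $Z=\bigcup_iX_i$. We claim that
$\Gl|_Z$, with individual names interpreted as in $\I_0$, is a solution. By
Lemma~\ref{lem:glue}(a), each $\Gl_i$ is a restriction of the next, and each
$\I_i$ is a restriction of $\Gl$. So $\Gl|_Z$ is admissible. It satisfies $\Ab'$,
because it agrees with $\I_0$ on $X_0$ and the concepts in $\Ab'$ are names.

It remains to check an axiom $\alpha\in\Cb$ at an element
$d\in Z\cap L_\alpha^\Gl$. Let $d$ be born in piece $j$. Cores are finite, so $d$
leaves the queue in some step $i$. The sets $X_j$ and $X_i\setminus\{d\}$ are
disjoint subsets of $Z$, and hence
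\begin{equation}\label{eq:sum}
\#_\alpha^\Gl(d,Z)\ \geq\
\#_\alpha^{\I_j}(d,X_j)+\#_\alpha^{\I_i}(d,X_i\setminus\{d\}).
\end{equation}
By~\eqref{eq:complete}, the right-hand side is ${}\bowtie_\alpha m_\alpha$. This
settles at-least axioms. For an at-most axiom, $R_\alpha$ is simple, so by
Lemma~\ref{lem:glue}(b) every $R_\alpha$-edge of $\Gl$ is an edge of some $\I_k$.
Only $\I_j$ and $\I_i$ contain $d$. Moreover $Z\cap\Delta^{\I_k}=X_k$ for all
$k$, since an element shared by two pieces is in the core of both. So
\eqref{eq:sum} is an equality, and $\alpha$ holds at $d$.\qed
\end{proof}

\begin{theorem}\label{thm:correct}
$K\not\models Q$ iff there is a certificate.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:nf} with Propositions~\ref{prop:complete}
and~\ref{prop:sound}.\qed
\end{proof}

\section{Complexity}\label{sec:complexity}

Recall that $p$ is the number of patterns and that $w$ bounds the core of a
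completing piece. Let $\ell$ be the number of individual names in $\Ab'$.

\begin{lemma}\label{lem:small}
In the definition of support it suffices to consider pieces with at most
$w(1+np)$ elements. If there is a certificate, then there is one with at most
$\ell(1+np)$ elements.
\end{lemma}

\begin{proof}
Given a piece $(\I,X)$, choose witnesses for $y_1,\ldots,y_n$ for each $d\in X$
and each pattern in $\tp_\I(d)$. Let $Z$ consist of $X$ and these witnesses. Then
$|Z|\leq|X|(1+np)$, and $(\I|_Z,X)$ is a piece. No element of $X$ loses a
pattern, and passing to a restriction cannot add one. The relations inside $X$
are unchanged as well. So the new piece assigns the same states and completes the
same states as the old one, and it is a certificate if the old one is.\qed
\end{proof}

In an interpretation with $M$ elements, admissibility can be tested and all types
can be computed by trying all assignments of the variables. This takes time
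polynomial in $M^{n}$, $p$ and the size of the constraint system.

\subsection{Combined Complexity}

\begin{theorem}
For a $\SHIQ$ knowledge base $K$ and a disjunction $Q$ of conjunctive queries,
both part of the input, $K\models Q$ can be decided in $\twoexp$.
\end{theorem}

\begin{proof}
The numbers $p$, $w$ and $M=\max(w,\ell)(1+np)$ are at most exponential in the
size of the input. There are $2^p\prod_\alpha(m_\alpha+2)$ states. Up to
isomorphism there are $2^{O(|\Sigma|M^2)}$ pieces with at most $M$ elements, and
each admits at most $M^\ell$ interpretations of the individual names. All these
numbers are at most doubly exponential. By Lemma~\ref{lem:small}, each test for
support and the final search for a certificate can be done by going through these
pieces. The number of tests is at most quadratic in the number of states.
Theorem~\ref{thm:correct} gives correctness.\qed
\end{proof}

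This bound is optimal~\cite{lutz}, and it implies the bounds on combined
complexity stated in~\cite{source}. It does not recover the finer bound
of~\cite{GHLS}, which is only singly exponential in the size of $K$.

\subsection{Data Complexity}

\begin{theorem}\label{thm:conp}
Entailment of conjunctive queries, and of their disjunctions, over $\SHIQ$
knowledge bases has data complexity in $\conp$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nf}, $\Sigma$, $\Rb$, $\Fb$ and $\Cb$ are fixed. So $n$ and $p$
are constants, and the good states form a fixed finite table. Guess a piece with
at most $\ell(1+np)$ elements, together with an interpretation of the individual
names, and check in polynomial time that it is a certificate. By
Theorem~\ref{thm:correct} and Lemma~\ref{lem:small}, some guess succeeds iff
$K\not\models Q$.\qed
\end{proof}

The lower bound is known~\cite{schaerf,CDLLR}. We include a variant of the usual
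reduction so that the proof is self-contained.

\begin{theorem}
For every DL between $\ALE$ and $\SHIQ$, conjunctive query entailment is
$\conp$-complete in data complexity.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:conp}. For hardness, fix the empty role hierarchy,
the $\ALE$ T-Box $\{\neg F\subs\forall P.F\}$ and the query
\[
Q=\exists z\,y_1y_2y_3\ \bigwedge_{i=1}^{3}\bigl(P_i(z,y_i)\wedge F(y_i)\bigr).
\]
Given a 3-CNF formula $\psi$, take an individual for each clause and two
individuals $v,\bar v$ for each variable $v$. Assert $P(v,\bar v)$ for each
variable $v$, and $P_i(\gamma,\lambda)$ whenever $\lambda$ is the $i$-th literal
of the clause $\gamma$.

If an assignment satisfies $\psi$, take the individuals as the domain, interpret
the roles as asserted, and let $F$ be the set of false literals. This is a
countermodel. Conversely, given a countermodel $\I$, make $v$ true iff
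$v^\I\notin F^\I$. Since $Q$ fails, each clause has a literal $\lambda$ with
$\lambda^\I\notin F^\I$. If $\lambda=v$, then $\lambda$ is true. If
$\lambda=\bar v$, the T-Box forces $v^\I\in F^\I$, so $\lambda$ is true again.
Thus $Q$ is entailed iff $\psi$ is unsatisfiable.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{bednarczyk}
B.~Bednarczyk.
Data complexity in expressive description logics with path expressions.
In \emph{Proc.\ IJCAI}, 2024. arXiv:2406.07095.

\bibitem{CDLLR}
D.~Calvanese, G.~De~Giacomo, D.~Lembo, M.~Lenzerini, and R.~Rosati.
Data complexity of query answering in description logics.
In \emph{Proc.\ KR}, 2006.

\bibitem{CEO07}
D.~Calvanese, T.~Eiter, and M.~Ortiz.
Answering regular path queries in expressive description logics: an
automata-theoretic approach.
In \emph{Proc.\ AAAI}, 2007.

\bibitem{knots}
T.~Eiter, C.~Lutz, M.~Ortiz, and M.~\v{S}imkus.
Query answering in description logics: the knots approach.
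In \emph{Proc.\ WoLLIC}, 2009.

\bibitem{GHLS}
B.~Glimm, I.~Horrocks, C.~Lutz, and U.~Sattler.
Conjunctive query answering for the description logic $\SHIQ$.
\emph{J.\ Artificial Intelligence Research}, 31:157--204, 2008.

\bibitem{GM}
T.~Gogacz and J.~Marcinkowski.
On the BDD/FC conjecture.
In \emph{Proc.\ PODS}, 2013. arXiv:1408.2081.

\bibitem{GGIM}
V.~Guti\'errez-Basulto, A.~Gutowski, Y.~Ib\'a\~nez-Garc\'{\i}a, and F.~Murlak.
Containment of graph queries modulo schema.
In \emph{Proc.\ PODS}, 2024. doi:10.1145/3651140.

\bibitem{HN}
J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il.
Universal structures with forbidden homomorphisms.
arXiv:0907.4079, 2009.

\bibitem{HMS}
U.~Hustadt, B.~Motik, and U.~Sattler.
Data complexity of reasoning in very expressive description logics.
In \emph{Proc.\ IJCAI}, 2005.

\bibitem{carin}
A.~Y. Levy and M.-C. Rousset.
Combining Horn rules and description logics in CARIN.
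\emph{Artificial Intelligence}, 104:165--209, 1998.

\bibitem{lutz}
C.~Lutz.
The complexity of conjunctive query answering in expressive description logics.
In \emph{Proc.\ IJCAR}, 2008.

\bibitem{OCE06}
M.~Ortiz, D.~Calvanese, and T.~Eiter.
Characterizing data complexity for conjunctive query answering in expressive
description logics.
In \emph{Proc.\ AAAI}, 2006.

\bibitem{OCE08}
M.~Ortiz, D.~Calvanese, and T.~Eiter.
Data complexity of query answering in expressive description logics via tableaux.
\emph{J.\ Automated Reasoning}, 41(1):61--98, 2008.

\bibitem{OSE08}
M.~Ortiz, M.~\v{S}imkus, and T.~Eiter.
Conjunctive query answering in $\mathcal{SH}$ using knots.
In \emph{Proc.\ DL}, CEUR-WS vol.~353, 2008.

\bibitem{source}
M.~M. Ortiz de la Fuente, D.~Calvanese, T.~Eiter, and E.~Franconi.
Data complexity of answering conjunctive queries over $\SHIQ$ knowledge bases.
Technical report, Free University of Bolzano, 2005. arXiv:cs/0507059.

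\bibitem{pratt}
V.~R. Pratt.
Models of program logics.
In \emph{Proc.\ FOCS}, 1979.

\bibitem{PH}
I.~Pratt-Hartmann.
Data-complexity of the two-variable fragment with counting quantifiers.
\emph{Information and Computation}, 207(8), 2009. arXiv:0806.1636.

\bibitem{schaerf}
A.~Schaerf.
On the complexity of the instance checking problem in concept languages with
existential quantification.
\emph{J.\ Intelligent Information Systems}, 2:265--278, 1993.

\end{thebibliography}

\end{document}
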